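\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Scal}{\operatorname{Scal}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\UW}{\operatorname{UW}}
\newcommand{\avg}{\operatorname*{avg}}
\newcommand{\HH}{\mathbb H}
\newcommand{\RR}{\mathbb R}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[The Urysohn $2$-width under PIC]{The Urysohn $2$-width under positive isotropic curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

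\begin{abstract}
Chow and Wang disproved Gromov's conjecture that a positive lower bound for
isotropic curvature controls the Urysohn $1$-width of the universal cover.
Their examples are conformally flat. We prove that the conjecture holds for all
complete locally conformally flat manifolds once the $1$-width is replaced by
the $2$-width. In the conformal class of an arbitrary closed PIC manifold, we
prove that the $2$-width is bounded and the $1$-width is not. The method also
gives the optimal dimension for conformally flat manifolds with uniformly
positive scalar curvature: it is $\lfloor n/2\rfloor$, in place of the general
value $n-2$.
\end{abstract}
\maketitle

\section{Introduction}

Let $(M^n,g)$ be a Riemannian manifold, $n\ge4$. The isotropic curvature of an
orthonormal four-frame $e=\{e_1,e_2,e_3,e_4\}$ is
\[
I_g(e)=R_{1313}+R_{1414}+R_{2323}+R_{2424}-2R_{1234}.
\]
The metric is called PIC if $I_g>0$, and $\sigma$-PIC if $I_g\ge\sigma>0$. The
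unit sphere has $I_g=4$. This paper asks in how many directions a $\sigma$-PIC
manifold can be large.

The study of this condition began with the sphere theorem of Micallef--Moore
\cite{MM}. Gromov and Schoen predicted that a closed PIC manifold is finitely
covered by a sphere or by a connected sum of copies of $S^{n-1}\times S^1$. The
classification has since been carried out by Ricci flow
\cite{Hamilton,CTZ,Brendle,Huang,Chen,Cho} and, in dimensions five and six, by
minimal two-spheres \cite{CW1}. Brendle--Tsiamis \cite{BT} recently extended the
Ricci flow method to every dimension.

Gromov also proposed a metric form of the classification. The Urysohn $m$-width
$\UW_m(X)$ of a metric space is the infimum of the numbers $w$ for which $X$
maps continuously to a simplicial complex of dimension at most $m$, with all
fibers of diameter at most $w$.

\begin{conjecture}[Gromov {\cite[\S3]{Gromov}}]\label{conj:one}
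The universal cover of a closed $\sigma$-PIC manifold $(M^n,g)$ satisfies
$\UW_1(\wt M,g)\le C(n)\sigma^{-1/2}$.
\end{conjecture}

Chow and Wang \cite{CW2} showed that this is false. They found $4$-PIC metrics
on $S^n$ of arbitrarily large $1$-width. These metrics are conformal to
$\HH^2\times S^{n-2}$ away from a circle, so they are conformally flat. In the
positive direction, PIC implies positive scalar curvature, and the recent
solution of Gromov's codimension-two conjecture \cite{OAI} bounds $\UW_{n-2}$.
Lower-dimensional widths have been bounded under additional assumptions on Ricci
curvature and volume; see Antonelli \cite{Antonelli}. Without such assumptions,
the correct dimension could be anywhere between $2$ and $n-2$. The most
optimistic answer is the following.

\begin{conjecture}\label{conj:two}
Conjecture~\ref{conj:one} holds with $\UW_2$ in place of $\UW_1$.
\end{conjecture}

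We prove three results. The first establishes Conjecture~\ref{conj:two}, in every
dimension, for the class of metrics in which Conjecture~\ref{conj:one} was
disproved. No compactness, upper curvature bound or volume bound is assumed.

\begin{theorem}\label{thm:flat}
Let $(M^n,g)$, $n\ge4$, be complete, connected, locally conformally flat and
$\sigma$-PIC. Then
\[
\UW_2(\wt M,g)\le C(n)\,\sigma^{-1/2}.
\]
\end{theorem}

The second result drops conformal flatness. It shows that two is the exact
dimension in every conformal class that contains a PIC metric.

\begin{theorem}\label{thm:class}
Let $(M^n,g_0)$, $n\ge4$, be a closed connected PIC manifold.
\begin{enumerate}[(i)]
\item There is a constant $C$, depending only on the conformal class $[g_0]$,
such that every $\sigma$-PIC metric $g\in[g_0]$ satisfies
$\UW_2(M,g)\le C\sigma^{-1/2}$. If $\pi_1(M)$ is virtually free, the same holds
for $\UW_2(\wt M,g)$.
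\item There is $\sigma>0$ such that, for every $L$, some $\sigma$-PIC metric
$g\in[g_0]$ satisfies $\UW_1(M,g)\ge L$ and $\UW_1(\wt M,g)\ge L$.
\end{enumerate}
\end{theorem}

Virtual freeness of $\pi_1(M)$ is the conclusion supplied by the classification.
We list it as a hypothesis so that no proof below depends on Ricci flow.

The third result explains where the number two comes from. Let
\[
A_g=\frac1{n-2}\Big(\Ric_g-\frac{\Scal_g}{2(n-1)}\,g\Big)
\]
be the Schouten tensor, and let $s_k(g)$ be the sum of its $k$ smallest
eigenvalues. A locally conformally flat metric is $\sigma$-PIC exactly when
$s_4\ge\sigma/2$. For any metric, $\Scal_g=2(n-1)s_n$.

\begin{theorem}\label{thm:schouten}
Let $4\le k\le n$ and $m=\lfloor k/2\rfloor$.
\begin{enumerate}[(i)]
\item If $(M^n,g)$ is complete, connected and locally conformally flat, and
$s_k(g)\ge1$, then $\UW_m(\wt M,g)\le C(n)$.
\item If $M^n$ is closed and connected, then $\UW_m(M,g)$ is bounded as $g$
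ranges over the metrics with $s_k(g)\ge1$ in any one conformal class.
\item For every $L$ there is a conformally flat metric $g$ on $S^n$ with
$s_k(g)\ge1$ and $\UW_{m-1}(S^n,g)\ge L$.
\end{enumerate}
\end{theorem}

For $k=n$, part (i) lowers the dimension in the theorem of \cite{OAI} from $n-2$
to $\lfloor n/2\rfloor$ for simply connected conformally flat manifolds, and part
(iii) shows that this is optimal. Part (i) is a metric counterpart of the
Schoen--Yau bound $(n-2)/2$ for the dimension of the limit set \cite{SY}.

We do not prove Conjecture~\ref{conj:two} in full, because the constant in
Theorem~\ref{thm:class}(i) depends on the conformal class. The conjecture follows
from \cite{OAI} for $n=4$. For $n\ge5$ it remains open for sequences of metrics
whose conformal classes degenerate.

The proof takes place on an asymptotically hyperbolic filling $X$ of a background
metric $g_0$. A point $p\in X$ represents a small $g_0$-ball. We measure the
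$g$-size $F(p)$ of this ball by touching $g$ from below with a nearly round
metric. In the conformally flat case this is a localized form of the construction
behind Epstein's envelopes of horospheres \cite{Epstein}. The main point is that
the curvature condition halves in dimension on passing to $X$: a lower bound for
$s_k$ makes the Hessian of $1/F$ have uniformly positive trace on all planes of
dimension $\lfloor k/2\rfloor+1$. As in the Morse theory of partially convex
functions \cite{Sha,Wu}, the gradient flow then compresses $X$ towards a set of
dimension $\lfloor k/2\rfloor$. After a controlled perturbation, $F$ grows
geometrically along the flow. Since $F$ is bounded, every point travels a bounded
distance as measured by $g$.

Section~\ref{sec:factor} states the general estimate and collects the facts we
need about the conformal factor. Section~\ref{sec:scale} proves the convexity of
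$1/F$. Section~\ref{sec:width} derives the upper bounds, and
Section~\ref{sec:examples} constructs the examples.

\section{The conformal factor}\label{sec:factor}

\subsection{The general estimate}

All our upper bounds come from the following statement.

\begin{theorem}\label{thm:general}
Let $(N^n,g_0)$ be closed and connected, let $4\le k\le n$, and let
$\Lambda\ge0$. There is a constant $C=C(N,g_0,k,\Lambda)$ with the following
property. Let $\Omega\subset N$ be a connected open set whose complement has zero
Newtonian capacity, and let $g=u^2g_0$ be a complete metric on $\Omega$ with
\begin{equation}\label{eq:hyp}
s_k(g)\ge1-\Lambda u^{-2}.
\end{equation}
Then $\UW_{\lfloor k/2\rfloor}(\Omega,g)\le C$.
\end{theorem}

The case $\Omega=N$ is allowed. In Sections~\ref{sec:factor}--\ref{sec:width} we
assume these hypotheses, and the positive constants $C$ and $c$ depend only on
$(N,g_0)$, $k$ and $\Lambda$. Distances, balls and derivatives on $N$ refer to
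$g_0$ unless another metric is named. We write $\tr_\Pi$ for the trace of a
bilinear form on a subspace $\Pi$, and we set
\[
q=\frac{k-2}2\ge1,\qquad v=u^q,\qquad m=\lfloor k/2\rfloor,\qquad \ell=m+1.
\]

With $\phi=\log u$, the Schouten tensor transforms by
$A_g=A_{g_0}-\nabla^2\phi+d\phi\otimes d\phi-\frac12|d\phi|^2g_0$. Since
$q+1=k/2$, every $k$-plane $\Pi$ satisfies
\begin{equation}\label{eq:conformal}
u^2\tr^g_\Pi A_g=\tr_\Pi A_{g_0}-\frac{\tr_\Pi\nabla^2v}{qv}
-\frac{k}{2q^2}\,\frac{|dv|_{\Pi^\perp}^2}{v^2}.
\end{equation}
Hence \eqref{eq:hyp} implies
\begin{equation}\label{eq:super}
\tr_\Pi\nabla^2v+u^2v\le\Lambda_1v\qquad\text{for every $k$-plane }\Pi,
\end{equation}
where $\Lambda_1=q(\Lambda+k\max|A_{g_0}|)$. This inequality and completeness are
all that we use about $g$.

\subsection{Average distances}

The complement of $\Omega$ has measure zero, so we may average over balls in $N$.
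Infima are taken over the part of the ball that lies in $\Omega$.

\begin{lemma}\label{lem:average}
There is $r_0>0$, depending only on $(N,g_0)$, such that every ball $B$ of radius
$r\le r_0$ satisfies
\begin{equation}\label{eq:average}
\avg_Bu\le C\inf_Bu,\qquad
\avg_{(x,x')\in B\times B}d_g(x,x')\le Cr\inf_Bu.
\end{equation}
Moreover, $u(x)\to\infty$ as $x\to\partial\Omega$.
\end{lemma}

\begin{proof}
Averaging \eqref{eq:super} over $\Pi$ gives $\Delta v\le Cv$. So each truncation
$\min\{v,j\}$ is a bounded weak supersolution of $-\Delta+C$ on $\Omega$. Closed
sets of zero capacity are removable for bounded supersolutions. We apply the weak
Harnack inequality \cite[Theorem~8.18]{GT} and let $j\to\infty$ to get
$\avg_Bv\le C\inf_Bv$. Since $u=v^{1/q}$ and $q\ge1$, Jensen's inequality gives
the first estimate.

The second estimate is a segment inequality, as in \cite{CC}. Identify $B$ with a
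Euclidean ball by normal coordinates. For $x,x'\in B\cap\Omega$,
\[
d_g(x,x')\le Cr\int_0^1u\big((1-s)x+sx'\big)\,ds.
\]
This is clear if the segment lies in $\Omega$. Otherwise its initial part is a
divergent path in $\Omega$, and the integral is infinite by completeness. Now
average, changing variables in $x$ for $s\le\frac12$ and in $x'$ for
$s\ge\frac12$. The right side becomes at most $Cr\avg_Bu$.

Finally, suppose that $\liminf_{x\to x_0}u(x)<\infty$ for some
$x_0\notin\Omega$. By the first estimate, the averages of $u$ over small balls
about $x_0$ are bounded. Summing over dyadic annuli shows that
$u\,d(\cdot,x_0)^{1-n}$ is integrable near $x_0$. Hence almost every short radial
segment from $x_0$ meets $\Omega$ and has $\int u\,ds<\infty$. Start at a point of
$\Omega$ on such a segment and move towards $x_0$ until leaving $\Omega$. This is
a divergent path of finite $g$-length, which contradicts completeness.
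\end{proof}

\section{The scale function}\label{sec:scale}

\subsection{Touching by nearly round metrics}

Let
\[
X=N\times(0,\infty),\qquad G=t^{-2}(g_0+dt^2).
\]
Given $p=(y,t)\in X$, the \emph{rescaled coordinates} $\zeta$ on $N$ are normal
coordinates at $y$, dilated by $1/t$. We use the same dilation on the second
factor of $X$. As $t\to0$, in these coordinates, $t^{-2}g_0$ and
$t^{-2}d(\cdot,\cdot)^2$ converge to the Euclidean metric and squared distance,
and $G$ converges to the hyperbolic metric on the upper half-space. The
convergence is smooth on compact sets and uniform in $y$. We call the limit the
\emph{flat model}.

We choose a small $\eps>0$ depending only on $n$, and then a small $t_0>0$
depending on $\eps$, $(N,g_0)$ and $\Lambda$. Finitely many smallness conditions
will be imposed below, always in this order. For $p=(y,t)$ with $t\le t_0$, put
\[
\rho(p,x)=\Big(1+\frac{d(x,y)^2}{t^2}\Big)^{1/2},\qquad
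V_p(x)=t^{-q}\rho^{-2q}(1-\eps\rho).
\]
On the set where $x\in\Omega$ and $\eps\rho<1$, define
\begin{equation}\label{eq:Psi}
\Psi(p,x)=\frac1q\log\frac{v(x)}{V_p(x)}=\log u(x)+b(p,x)+\beta(p,x),
\end{equation}
where $b=\log(t\rho^2)$ and $\beta=-\frac1q\log(1-\eps\rho)$. The \emph{scale
function} is
\[
F(p)=\exp\Big(\min_x\Psi(p,x)\Big).
\]
The minimum is attained. Indeed, by Lemma~\ref{lem:average}, $\Psi(p,\cdot)$ tends
to $+\infty$ at the boundary of its domain. We call a minimizer a \emph{touching
point} of $p$. In the flat model,
\[
\hat g=4t^{-2}\rho^{-4}g_0
\]
is a round metric of curvature one. The factor $1-\eps\rho$ serves to keep
touching points at a bounded rescaled distance from $y$.

\begin{lemma}\label{lem:touch}
Let $x$ be a touching point of $p$, and let $a$ be the Hessian of $\Psi(p,\cdot)$
at $x$. Then $a\ge0$, and
\[
\eps\rho^3\le k^2,\qquad F(p)\le3k,\qquad
\tr^{\hat g}_\Pi a\le\frac{k}{2(1-\eps\rho)}
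\]
for every $k$-plane $\Pi\subset T_xN$ that contains the radial vector $\zeta$.
\end{lemma}

\begin{proof}
In rescaled coordinates, $\rho^2=1+|\zeta|^2$ and
$t^qV_p=\rho^{2-k}-\eps\rho^{3-k}$. On a $k$-plane containing $\zeta$, the
Euclidean Hessian of $\rho^s$ has trace $s(s+k-2)\rho^{s-2}-s(s-2)\rho^{s-4}$. So
the Euclidean trace of the Hessian of $-t^qV_p$ is
\[
k(k-2)\rho^{-k-2}-\eps(k-3)\rho^{1-k}-\eps(k-3)(k-1)\rho^{-k-1}.
\]
On $\{\eps\rho\le1\}$ the last term is at most $-\eps^{k+2}$. For small $t_0$ it
absorbs the difference between $t^{-2}g_0$ and the Euclidean metric, as well as a
term of size $\Lambda_1t^2$. Therefore
\begin{equation}\label{eq:comparison}
\Lambda_1V_p-\tr_\Pi\nabla^2V_p
\le t^{-q-2}\big(k(k-2)\rho^{-k-2}-\eps\rho^{1-k}\big).
\end{equation}

The function $v-F(p)^qV_p$ is nonnegative near $x$ and vanishes at $x$. Its
Hessian at $x$ equals $qva$, so $a\ge0$. Combine \eqref{eq:super} with
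\eqref{eq:comparison} and divide by $v=F(p)^qt^{-q}\rho^{2-k}(1-\eps\rho)$. This
gives
\begin{equation}\label{eq:touch}
q\tr_\Pi a+u^2\le\frac{k(k-2)-\eps\rho^3}{t^2\rho^4(1-\eps\rho)}.
\end{equation}
The left side is positive, so $\eps\rho^3\le k^2$. The trace bound follows because
$k(k-2)/(4q)=k/2$. For small $\eps$ we have $\eps\rho\le\frac12$. Since
$F(p)=ut\rho^2(1-\eps\rho)^{-1/q}$, inequality \eqref{eq:touch} also gives
$F(p)^2\le k^2(1-\eps\rho)^{-3}\le8k^2$.
\end{proof}

\subsection{Partial convexity}

Set $w=1/F$. A \emph{support function} for $w$ at $p$ is a smooth function that is
at most $w$ on its domain and equals $w$ at $p$.

\begin{lemma}\label{lem:support}
The following hold at every $p=(y,t)$ with $t\le t_0$.
\begin{enumerate}[(i)]
\item The function $w$ has a support function on the unit ball about $p$ whose
first two derivatives are bounded by $Cw(p)$. The function $\log F$ is locally
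$2$-Lipschitz.
\item The function $w$ has a support function $w_p$ near $p$ such that, at $p$,
\[
|\nabla w_p|+|\nabla^2w_p|\le Cw(p),\qquad
\tr_\Pi\nabla^2w_p\ge\frac{w(p)}{2k}
\]
for every $\ell$-plane $\Pi\subset T_pX$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first compute in the flat model. There $b(\cdot,x)$ is a Busemann function of
hyperbolic space. Thus $\nu=\nabla_pb$ is a unit vector and
$\nabla_p^2b=G-\nu\otimes\nu$. In the orthonormal frame
$(t\partial_y,t\partial_t)$,
\[
\nu=\Big(\frac{-2\zeta}{1+|\zeta|^2},\ \frac{1-|\zeta|^2}{1+|\zeta|^2}\Big).
\]
As a function of $x$, this is an inverse stereographic projection. So the mixed
derivative $J=d_x\nabla_pb$ is an isometry from $(T_xN,\hat g)$ onto $\nu^\perp$.
Next, $\log\rho=\frac12(b-\log t)$ and $|d_xb|_{\hat g}=|\zeta|\le\rho$. Where
$\eps\rho\le\frac12$, it follows that
\[
|\nabla_p\beta|+|\nabla_p^2\beta|\le C(n)\eps\rho,\qquad
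|d_x\nabla_p\beta|\le C(n)\eps\rho^2,
\]
with norms taken in $G$ and $\hat g$.

Now let $x$ be a touching point of $p$. Lemma~\ref{lem:touch} gives
$\eps\rho\le\eps\rho^2\le k^{4/3}\eps^{1/3}$. For fixed $\eps$, the formulas of
the flat model hold on $\{\eps\rho\le1\}$ up to errors that tend to zero with $t$.
Hence, given $\delta>0$, we can choose $\eps$ and then $t_0$ so that the following
holds. There are a unit vector $\nu\in T_pX$ and an isometry
$J:(T_xN,\hat g)\to\nu^\perp$ such that, at $(p,x)$,
\begin{equation}\label{eq:jets}
|\nabla_p\Psi-\nu|+|\nabla_p^2\Psi-(G-\nu\otimes\nu)|
+|d_x\nabla_p\Psi-J|\le\delta.
\end{equation}
None of these derivatives involves $u$, by \eqref{eq:Psi}.

On the unit ball about $p$, the function $\rho(\cdot,x)$ changes by at most a
factor $e^2$. So the same estimates give $|\nabla_p\Psi(\cdot,x)|\le2$ and
$|\nabla_p^2\Psi(\cdot,x)|\le C$ there. Since $\log F\le\Psi(\cdot,x)$, with
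equality at $p$, the function $e^{-\Psi(\cdot,x)}$ proves (i).

For (ii), we let the touching point move with $p$. Put $\gamma=2\ell/k>1$. Choose
a smooth map $\xi$ from a neighborhood of $p$ to $\Omega$ with $\xi(p)=x$ and
$d\xi_p=-\gamma J^*$. Then
\[
w_p(p')=\exp\big(-\Psi(p',\xi(p'))\big)
\]
is a support function for $w$ at $p$. Since $d_x\Psi=0$ at $(p,x)$, the second
derivatives of $\xi$ do not contribute to its Hessian at $p$. Let $Y\in T_pX$ be a
unit vector, and let $Y^\perp=JJ^*Y$ be its component in $\nu^\perp$. By
\eqref{eq:jets},
\begin{equation}\label{eq:hessian}
\frac{\nabla^2w_p(Y,Y)}{w(p)}
=G(Y,\nu)^2+(2\gamma-1)|Y^\perp|^2-\gamma^2a(J^*Y,J^*Y)+O(\delta),
\end{equation}
where the implied constant depends only on $n$. Lemma~\ref{lem:touch} gives
$0\le a\le k\hat g$, so the first two derivatives of $w_p$ are bounded as claimed.

Let $Y_1,\dots,Y_\ell$ be an orthonormal basis of $\Pi$. Since
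$\sum_iG(Y_i,\nu)^2\le1$, the first two terms of \eqref{eq:hessian} sum to at least
$\ell(2\gamma-1)-(2\gamma-2)$. We have $\ell+1\le k$ because $k\ge4$. So there is
a $k$-plane $\Pi'\subset T_xN$ containing both $J^*\Pi$ and the radial vector. As
$J^*$ does not increase lengths and $a\ge0$, Lemma~\ref{lem:touch} gives
\[
\sum_ia(J^*Y_i,J^*Y_i)\le\tr^{\hat g}_{\Pi'}a\le\frac k2+\delta
\]
for small $\eps$. Therefore
\[
\frac{\tr_\Pi\nabla^2w_p}{w(p)}
\ge\ell(2\gamma-1)-(2\gamma-2)-\frac{k\gamma^2}2-O(\delta)
=\frac{(\ell-2)(2\ell-k)}{k}-O(\delta).
\]
Since $\ell\ge3$ and $2\ell>k$, this is at least $1/(2k)$ once $\delta$ is small in
terms of $n$.
\end{proof}

\subsection{Smoothing}

We now fix $\eps\le10^{-3}$ and write $X_0=N\times(0,t_0]$. After decreasing $t_0$,
we may assume that Lemmas~\ref{lem:touch} and~\ref{lem:support} hold on the
$12$-neighborhood of $X_0$. We may also assume that $G$ has injectivity radius at
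least $10$ there, and that $t_0/\eps\le r_0$. The curvature of $G$ and its
derivatives are bounded on this neighborhood.

\begin{proposition}\label{prop:smooth}
There is a smooth function $h$ on the $10$-neighborhood of $X_0$ such that
\[
|h+\log F|\le1,\qquad|\nabla h|+|\nabla^2h|\le C,\qquad
\tr_\Pi(\nabla^2h+dh\otimes dh)\ge\frac1{4k}
\]
for every $\ell$-plane $\Pi$.
\end{proposition}

\begin{proof}
We use the Riemannian convolution of Greene--Wu \cite{GW}. Let $\chi_r$ be a smooth
radial probability density supported in the ball of radius $r$ in $\RR^{n+1}$, and
set
\[
\bar w(p)=\int_{T_pX}w(\exp_pY)\,\chi_r(Y)\,dY.
\]
This function is smooth. Since $\log w$ is $2$-Lipschitz, we have
$|\log\bar w-\log w|\le2r$ and $|\nabla\bar w|+|\nabla^2\bar w|\le C(r)\bar w$.

Fix $p$ and an orthonormal basis $e_1,\dots,e_\ell$ of $\Pi\subset T_pX$. Let
$P_{i,s}$ be parallel transport along the geodesic $c_i(s)=\exp_p(se_i)$, and put
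$c_{i,Y}(s)=\exp_{c_i(s)}(P_{i,s}Y)$. Then
\[
\bar w(c_i(s))=\int w(c_{i,Y}(s))\,\chi_r(Y)\,dY.
\]
For $|Y|\le r$, the velocities $c_{i,Y}'(0)$ are within $Cr$ of an orthonormal
$\ell$-frame at $\exp_pY$, and the accelerations of these curves are at most $Cr$.
Consider
\[
\Theta_s(Y)=\frac1{s^2}\sum_{i=1}^\ell
\Big(w(c_{i,Y}(s))+w(c_{i,Y}(-s))-2w(\exp_pY)\Big).
\]
Lemma~\ref{lem:support}(i) gives $\Theta_s\ge-Cw(p)$, uniformly for small $s$.
Lemma~\ref{lem:support}(ii), applied at $\exp_pY$, gives
$\liminf_{s\to0}\Theta_s(Y)\ge(\frac1{2k}-Cr)\,w(\exp_pY)$. By Fatou's lemma,
\[
\tr_\Pi\nabla^2\bar w(p)\ge\Big(\frac1{2k}-Cr\Big)\bar w(p).
\]
Fix $r$ small and take $h=\log\bar w$.
\end{proof}

\section{The width estimate}\label{sec:width}

\subsection{A gradient flow with short tracks}

The function $h$ may be almost constant on large sets. We remove this difficulty by
a perturbation, carried out in a bounded number of stages as in Donaldson's
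quantitative transversality argument \cite{Donaldson}.

\begin{lemma}\label{lem:morse}
There are a constant $\eta>0$, depending only on $(N,g_0)$, $k$ and $\Lambda$, and
a Morse function $f$ on a neighborhood of $X_0$ with the following properties.
\begin{enumerate}[(i)]
\item $|f+\log F|\le2$ and $|\nabla f|\le C$.
\item Every critical point of $f$ has index at most $m$.
\item Along any gradient curve of $-f$ in $X_0$ whose endpoints are at distance at
least $3$, the function $f$ drops by at least $\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\{p_\alpha\}$ be a maximal $1$-separated subset of $X_0$. The open unit balls
about these points cover $X_0$. By volume comparison, we can divide the points into
$j_0\le C$ classes so that, within each class, the balls of radius $3$ are
disjoint. On each such ball use normal coordinates $z\in\RR^{n+1}$. Fix a cutoff
$\chi(z)$ that equals $1$ for $|z|\le2$ and is supported in $|z|<3$.

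Let $f_0=h$. We obtain $f_j$ from $f_{j-1}$ by adding
$\chi(z)\langle\omega_\alpha,z\rangle$ on each ball of the $j$th class, where
$\omega_\alpha\in\RR^{n+1}$ and $|\omega_\alpha|\le\delta_j\le1$. The first two
derivatives of all the $f_j$ are bounded by $C$. So the map $-\partial_zf_{j-1}$
from the $n$-sphere $\{|z|=1\}$ to $\RR^{n+1}$ is $C$-Lipschitz. For $s\le1$, the
$s$-neighborhood of its image therefore has volume at most $Cs$. Comparing with the
volume of the ball of radius $\delta_j$, we can choose $\omega_\alpha$ so that
\[
|\nabla f_j|\ge c\,\delta_j^{\,n+1}\qquad\text{on }\{|z|=1\}.
\]
Take $\delta_1$ small, and take each $\delta_{j+1}$ to be a sufficiently small
fixed multiple of $\delta_j^{\,n+1}$. The later stages then preserve half of each
earlier lower bound.

Morse functions are dense in the strong $C^2$ topology \cite[Chapter~6]{Hirsch}.
One more perturbation therefore gives a Morse function $f$ with
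$\|f-h\|_{C^2}\le C\delta_1$ and with $|\nabla f|\ge c$ on all the unit spheres
about the $p_\alpha$. Here $c$ depends on $\delta_1$.

Property (i) holds for small $\delta_1$. At a critical point of $f$ we have
$|\nabla h|\le C\delta_1$. So Proposition~\ref{prop:smooth} gives
$\tr_\Pi\nabla^2f\ge\frac1{4k}-C\delta_1$ for every $\ell$-plane $\Pi$. We fix
$\delta_1$ so that this is positive, which proves (ii).

For (iii), note that the Hessian bound gives $|\nabla f|\ge c/2$ on each shell
$\{1\le|z|\le1+c'\}$, for a constant $0<c'<1$. A curve as in (iii) starts in some
ball $\{|z|<1\}$ and leaves the ball $\{|z|\le2\}$. It crosses the shell, so $f$
drops by at least $cc'/2$.
\end{proof}

Choose a smooth function $\lambda(t)\in[0,1]$ that equals $1$ for $t\le t_0/2$ and
$0$ for $t\ge t_0$. Let $\varphi_s$ be the flow of $-\lambda\nabla f$ on $X_0$. It
is defined for all $s\in\RR$, since the vector field is bounded and vanishes on
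$\partial X_0$.

We measure its tracks by means of $g$. For $p=(y,t)$ and $p'=(y',t')$ in $X_0$,
define
\[
D(p,p')=\avg_{x\in B(y,t)}\ \avg_{x'\in B(y',t')}d_g(x,x').
\]
This function is symmetric and satisfies the triangle inequality.

\begin{lemma}\label{lem:tracks}
For $p,p'\in X_0$,
\begin{equation}\label{eq:step}
D(p,p')\le CF(p)\qquad\text{whenever }d_G(p,p')\le3.
\end{equation}
For $p\in X_0$ and $s\ge0$,
\begin{equation}\label{eq:tracks}
D(p,\varphi_s(p))\le C,\qquad d_G(p,\varphi_s(p))\le C\big(1+|\log F(p)|\big).
\end{equation}
\end{lemma}

\begin{proof}
If $d_G(p,p')\le3$, then $e^{-3}\le t'/t\le e^3$ and $d(y,y')\le3e^3t$. Both
$B(y,t)$ and $B(y',t')$ lie in $B=B(y,t/\eps)$, and each fills a definite fraction
of its volume. A touching point $x$ of $p$ lies in $B$ and satisfies
$t\,u(x)\le F(p)$. So Lemma~\ref{lem:average} gives
$D(p,p')\le Ct\inf_Bu\le CF(p)$.

Next, follow the trajectory from $p_0=p$ to $\varphi_s(p)$. Let $p_{i+1}$ be the
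first point after $p_i$ at distance $3$ from $p_i$. The process stops at a point
$p_j$ within distance $3$ of $\varphi_s(p)$. Since $F\le3k$, we have $f\ge-C$.
Lemma~\ref{lem:morse}(iii) then gives
\[
f(p_i)\ge(j-i)\eta-C,\qquad\text{so that}\qquad F(p_i)\le Ce^{-(j-i)\eta}.
\]
The case $i=0$ bounds $j$ and proves the second estimate in \eqref{eq:tracks}. For
the first, \eqref{eq:step} gives
\[
D(p,\varphi_s(p))\le C\sum_{i=0}^jF(p_i)\le\frac{C}{1-e^{-\eta}}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:general}}\label{subsec:proof}

We say that a family of sets has order at most $j$ if no point lies in more than
$j$ of them. Let
\[
T=N\times[t_0/2,t_0],\qquad T^+=\bigcup_{s\ge0}\varphi_s(T).
\]
Let $Z$ be the union of the unstable manifolds, under $\varphi$, of the critical
points of $f$ in $\{t\le t_0/2\}$. For $j=1,2$, let $T^+_j$ be the open
$j$-neighborhood of $T^+$ in $X_0$.

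\smallskip
\emph{Step 1: a cover of $Z\cup T^+$.} By Lemma~\ref{lem:morse}(ii), $Z$ is a
countable union of compact embedded disks of dimension at most $m$. By the sum and
decomposition theorems of dimension theory \cite[Chapter~III]{HW}, we can write
$Z=Z_0\cup\dots\cup Z_m$ with $\dim Z_i\le0$. Divide each $Z_i$ into disjoint
relatively open sets $O$, each contained in an open set $O'\subset X_0$ of diameter
at most $1$. For fixed $i$, the open sets
\[
\{p\in O':d_G(p,O)<d_G(p,Z_i\setminus O)\}
\]
are disjoint and cover $Z_i$. Together they form a family $\mathcal U$ of open
subsets of $X_0$ that covers $Z$, has order at most $m+1$, and has members of
diameter at most $1$.

Let $W$ be the union of $T^+_1$ and all members of $\mathcal U$ contained in
$T^+_2$. Let $\mathcal W$ consist of $W$ and the remaining members of $\mathcal U$.
The remaining members do not meet $T_1^+$. Hence $\mathcal W$ still has order at
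most $m+1$, and it covers $Z\cup T^+$.

We claim that $D\le C$ on each member of $\mathcal W$. For members of $\mathcal U$
this follows from \eqref{eq:step} and $F\le3k$. Any two points of $T$ are joined by
a chain of at most $C$ unit steps in $T$, so $D\le C$ on $T$. By
Lemma~\ref{lem:tracks}, the same holds on $T_2^+$, which contains $W$.

\smallskip
\emph{Step 2: the flow enters the cover.} Let $\mathcal O$ be the union of
$\mathcal W$, and let $K\subset X_0$ be compact. By \eqref{eq:tracks}, the forward
orbit of $K$ is relatively compact. Let $K_\infty$ be the set of limits of sequences
$\varphi_{s_i}(p_i)$ with $p_i\in K$ and $s_i\to\infty$. It is compact and invariant
under the flow in both directions.

Let $p\in K_\infty$. If the backward orbit of $p$ meets $T$, then $p\in T^+$.
Otherwise the backward orbit stays in a compact subset of $\{t\le t_0/2\}$, where
$\varphi$ is the gradient flow of a Morse function. It then converges to a critical
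point, so $p\in Z$. Thus $K_\infty\subset\mathcal O$. It follows that
$\varphi_s(K)\subset\mathcal O$ for all sufficiently large $s$.

\smallskip
\emph{Step 3: the map to a complex.} Choose a continuous function
$\tau:\Omega\to(0,t_0]$ so small that $B(x,\tau(x))$ lies in the $g$-ball of radius
$1$ about $x$. Put $\iota(x)=(x,\tau(x))$. By Step~2 and a partition of unity, there
is a continuous function $\theta\ge0$ on $\Omega$ such that
\[
\Phi(x)=\varphi_{\theta(x)}(\iota(x))\in\mathcal O\qquad\text{for all }x\in\Omega.
\]
The preimages under $\Phi$ of the members of $\mathcal W$ form an open cover of
$\Omega$ of order at most $m+1$. If $x$ and $x'$ lie in the same preimage, then
\[
d_g(x,x')\le2+D(\iota(x),\Phi(x))+D(\Phi(x),\Phi(x'))+D(\Phi(x'),\iota(x'))\le C.
\]
A locally finite partition of unity subordinate to this cover maps $\Omega$
continuously to its nerve. The nerve has dimension at most $m$, and each fiber lies
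in one member of the cover. This proves Theorem~\ref{thm:general}. \qed

\subsection{Universal covers}

The same construction applies to the universal cover of a closed manifold.

\begin{proposition}\label{prop:cover}
In Theorem~\ref{thm:general}, suppose that $\Omega=N$ and that $\pi_1(N)$ is
virtually free. Then $\UW_m(\wt N,g)\le C$.
\end{proposition}

\begin{proof}
Lift $F$, $f$, $\varphi$, $T$, $T^+$ and $Z$ to $\wt N\times(0,t_0]$, and define $D$
using the $g$-distance on $\wt N$. The proof of Lemma~\ref{lem:average} takes place
inside one small ball. So that lemma and Lemma~\ref{lem:tracks} remain valid, and so
do Steps~2 and~3. We only need to subdivide the set $W$ of Step~1, which may now be
unbounded.

Let $F_T\le3k$ be the maximum of $F$ on $T$. Since $F$ is periodic and $\log F$ is
Lipschitz, we have $F\ge cF_T$ on $T$. By \eqref{eq:step}, two points of $T$ lying
over $y$ and $y'$ have $D$-distance at most $CF_T(1+d(y,y'))$. Let
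$p=(y,t)\in T_2^+$. Then $p$ is within distance $2$ of a trajectory starting at some
$p'=(y',t')\in T$. Since $g_0\le t_0^2\,G$, the estimates \eqref{eq:tracks} give
$D(p,p')\le C$ and $d(y,y')\le C(1+|\log F_T|)$. Hence
\begin{equation}\label{eq:top}
D\big(p,(y,t_0)\big)\le C+CF_T(1+|\log F_T|)\le C.
\end{equation}

The space $(\wt N,g_0)$ is quasi-isometric to a tree. It therefore has an open cover
$\mathcal V$ of order at most $2$ by uniformly bounded sets. Write
$\hat V=V\times(0,t_0]$ for $V\in\mathcal V$. In Step~1, choose $\mathcal U$ so that
each member lies in some $\hat V$, and assign one such $V$ to each member. Replace
$W$ by the sets $W_V$, where $W_V$ is the union of $\hat V\cap T_1^+$ and the members
of $\mathcal U$ that are assigned to $V$ and contained in $T^+_2$.

A point of $T_1^+$ lies in at most two of the sets $W_V$ and in no remaining member
of $\mathcal U$. Any other point lies in at most as many sets as it did for
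$\mathcal U$. So the order is still at most $m+1$. By \eqref{eq:top}, $D\le C$ on
each $W_V$.
\end{proof}

\subsection{Proofs of the upper bounds}

\begin{proof}[Proof of Theorem~\ref{thm:schouten}(i) and (ii)]
Part (ii) is Theorem~\ref{thm:general} with $\Omega=N=M$ and $\Lambda=0$.

For (i), note that $s_k\ge1$ implies $\Scal_g>0$. The developing map is a conformal
map $\wt M\to S^n$. We use the Liouville theorem of Schoen--Yau \cite{SY}, in the
form completed by Lesourd--Unger--Yau \cite{LUY} and Chodosh--Li \cite{CL}:
\emph{a conformal map to $S^n$ from a complete connected $n$-manifold with
nonnegative scalar curvature is injective, and the boundary of its image has zero
Newtonian capacity.} A set of zero capacity does not separate $S^n$, so this boundary
is the whole complement of the image. Apply Theorem~\ref{thm:general} to the round
sphere with $\Lambda=0$. The constant then depends only on $n$.
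\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:flat} and~\ref{thm:class}(i)]
Let $\Pi$ be the span of a four-frame $e$. The Weyl decomposition gives
\begin{equation}\label{eq:weyl}
I_g(e)=2\tr^g_\Pi A_g+I^W_g(e),
\end{equation}
where $I^W_g$ is the isotropic curvature of the Weyl tensor. After rescaling, assume
that $\sigma=2$. If $g$ is locally conformally flat, then $s_4(g)\ge1$, and
Theorem~\ref{thm:flat} follows from Theorem~\ref{thm:schouten}(i).

If $g=u^2g_0$ on a closed manifold, then $I^W_g(e)=u^{-2}I^W_{g_0}(ue)$. So
\eqref{eq:hyp} holds with $k=4$ and $\Lambda=\frac12\max|I^W_{g_0}|$. Now apply
Theorem~\ref{thm:general} and Proposition~\ref{prop:cover}.
\end{proof}

\section{Examples of large width}\label{sec:examples}

\subsection{Superpositions of round metrics}

Let $2\le m\le n/2$. In this subsection $k=2m$ and $q=m-1$, and constants depend
only on $n$. The complement of an equatorial $S^{m-1}$ in $S^n$ is conformal to
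\[
\big(\HH^m\times S^{n-m},\ g_*=g_{\HH^m}+g_{S^{n-m}}\big).
\]
For $m=2$ this is the model used by Chow--Wang \cite{CW2}. In place of an explicit
conformal factor, we integrate round ones, in the spirit of Nayatani's construction
\cite{Nayatani}.

For $z\in\HH^m$, the metric $\cosh^{-2}d(z,\cdot)\,g_*$ extends to a round metric of
curvature one on $S^n$. Indeed, if $\sin\theta=\tanh d(z,\cdot)$, it equals
$d\theta^2+\sin^2\theta\,g_{S^{m-1}}+\cos^2\theta\,g_{S^{n-m}}$. These metrics differ
by M\"obius transformations that depend smoothly on $z$. Let $B_R\subset\HH^m$ be the
closed ball of radius $R\ge4$ about a point $o$, and set
\[
v_R(x)=\int_{B_R}\cosh^{-q}d(z,x)\,dz,\qquad g_R=v_R^{2/q}g_*.
\]
Then $g_R$ extends to a smooth conformally flat metric on $S^n$.

\begin{lemma}\label{lem:example}
We have $s_k(g_R)\ge cR^{-1-2/q}$ on $S^n$, and $g_R\ge cR^{2/q}g_*$ on
$\mathcal K=B_{R/2}\times S^{n-m}$.
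\end{lemma}

\begin{proof}
Multiply \eqref{eq:conformal} by $v$, with background metric $g_*$. The right side
becomes a concave function of the $2$-jet of $v$, homogeneous of degree one. The left
side becomes $v^{1+2/q}\tr^g_\Pi A_g$, and the trace equals $m$ for a unit round
metric. Therefore
\begin{equation}\label{eq:superposition}
v_R(x)^{1+2/q}\,s_k(g_R)\ge m\int_{B_R}\cosh^{-q-2}d(z,x)\,dz.
\end{equation}

Spheres of radius $r$ in $\HH^m$ have volume proportional to $\sinh^qr$. Hence
$v_R\le CR$ on $B_R$ and $v_R\ge cR$ on $B_{R/2}$. The latter gives the second
assertion.

For any $x\in\HH^m$, let $x'$ be the nearest point of $B_R$, and let $r=d(x,x')$. By
convexity of $B_R$ and the hyperbolic law of cosines,
$\cosh d(z,x)\ge\cosh r\cosh d(z,x')$ for $z\in B_R$. So $v_R(x)\le CRe^{-qr}$. On the
other hand, $B_R$ contains a unit ball all of whose points are within distance $r+2$
of $x$. So the right side of \eqref{eq:superposition} is at least $ce^{-(q+2)r}$. The
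exponential factors cancel, and the first assertion follows on a dense set, hence
everywhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:schouten}(iii)]
Since $s_{2m+1}\ge s_{2m}$ whenever $s_{2m}>0$, it suffices to treat $k=2m$. Rescale
$g_R$ to $\tilde g_R=cR^{-1-2/q}g_R$. By Lemma~\ref{lem:example},
\[
s_k(\tilde g_R)\ge1\quad\text{on }S^n,\qquad
\tilde g_R\ge cR^{-1}g_*\quad\text{on }\mathcal K.
\]
Let $s=R/(4\sqrt m)$, fix a point $z_0\in S^{n-m}$, and consider the cube
\[
Q=\exp_o([-s,s]^m)\times\{z_0\}\subset B_{R/4}\times S^{n-m}.
\]
The map $\exp_o^{-1}$ is $1$-Lipschitz. So a path in $\mathcal K$ that joins opposite
faces of $Q$, or joins $Q$ to $\partial\mathcal K$, has $g_*$-length at least $cR$.
Its $\tilde g_R$-length is then at least $c\sqrt R$. Hence opposite faces of $Q$ are
at distance at least $c\sqrt R$ in $(S^n,\tilde g_R)$. By the Lebesgue covering lemma
\cite{HW}, every continuous map from $Q$ to a complex of dimension $m-1$ has a fiber
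that meets two opposite faces. Thus $\UW_{m-1}(S^n,\tilde g_R)\ge c\sqrt R$.
\end{proof}

\subsection{Arbitrary conformal classes}

\begin{proof}[Proof of Theorem~\ref{thm:class}(ii)]
Let $I_{g_0}\ge\sigma_0>0$. For a $g_0$-orthonormal four-frame $e$ spanning $\Pi$,
formulas \eqref{eq:conformal} and \eqref{eq:weyl} give
\[
\mathcal L_e(u):=u^3I_{u^2g_0}(e/u)
=I_{g_0}(e)\,u-2\tr_\Pi\nabla^2u-\frac{4\,|du|^2_{\Pi^\perp}}{u}.
\]
This expression is superadditive in $u>0$.

Take $m=2$ in the previous construction, so that $\tilde g_R$ is $2$-PIC. Project
stereographically from a point outside $\mathcal K$, and write
$\tilde g_R=U^2|dx|^2$ on $\RR^n$. The metric is smooth at infinity, so there is a
radius $r_U$ such that
\begin{equation}\label{eq:tail}
|x|\,|\partial U|+|x|^2|\partial^2U|\le C(n)\,U\qquad\text{for }|x|\ge r_U.
\end{equation}
Fix a normal coordinate ball in $(M,g_0)$, and set
$u_\tau(x)=\tau^{-1}U(x/\tau)$ there. The metric $g_0$ is Euclidean up to $O(|x|^2)$,
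and its Christoffel symbols are $O(|x|)$. Hence
\[
\mathcal L_e(u_\tau)\ge2u_\tau^3
-C\Big(|x|^2|\partial^2u_\tau|+|x|\,|\partial u_\tau|
+\frac{|x|^2|\partial u_\tau|^2}{u_\tau}\Big).
\]
For $|x|\ge\tau r_U$, the error term is at most $C_0u_\tau$ by \eqref{eq:tail}, where
$C_0$ depends only on $g_0$. For $|x|\le\tau r_U$, it is $O(\tau^{-1})$, while
$u_\tau^3$ is at least a positive multiple of $\tau^{-3}$. Thus, once $\tau$ is small
in terms of $R$,
\[
\mathcal L_e(u_\tau)\ge u_\tau^3-C_1
\]
on the whole ball, with $C_1>0$ independent of $R$.

Let $K=2C_1/\sigma_0$. Let $\chi$ be a cutoff that is supported in the ball and equals
$1$ near its center, and put
\[
u=K+\chi u_\tau,\qquad g=u^2g_0.
\]
On the interior of $\{\chi=1\}$, superadditivity gives
$\mathcal L_e(u)\ge\frac12\sigma_0K+u_\tau^3\ge c\,u^3$. Elsewhere, $u\to K$ in $C^2$
as $\tau\to0$, so $I_g\ge\sigma_0/(2K^2)$ for small $\tau$. Therefore $g$ is
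$\sigma$-PIC for some $\sigma>0$ independent of $R$.

For small $\tau$, the set $\tau\mathcal K$ lies in $\{\chi=1\}$, and
$g\ge\frac14u_\tau^2|dx|^2$ on it. The path estimate in the previous proof shows that
opposite faces of the square $\tau Q$ are at $g$-distance at least $c\sqrt R$. The same
holds for a lift of this square to $\wt M$. The Lebesgue covering lemma gives
$\UW_1(M,g)\ge c\sqrt R$ and $\UW_1(\wt M,g)\ge c\sqrt R$. Since $R$ is arbitrary, the
proof is complete.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Antonelli} G.~Antonelli, \emph{Universal volume growth bounds from positive
intermediate curvature}, arXiv:2608.14507.

\bibitem{Brendle} S.~Brendle, \emph{Ricci flow with surgery on manifolds with positive
isotropic curvature}, Ann. of Math. \textbf{190} (2019), 465--559.

\bibitem{BT} S.~Brendle and R.~Tsiamis, \emph{Ricci flow on manifolds with positive
isotropic curvature in all dimensions}, arXiv:2610.02325.

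\bibitem{CC} J.~Cheeger and T.~H.~Colding, \emph{Lower bounds on Ricci curvature and
the almost rigidity of warped products}, Ann. of Math. \textbf{144} (1996), 189--237.

\bibitem{CTZ} B.-L.~Chen, S.-H.~Tang and X.-P.~Zhu, \emph{Complete classification of
compact four-manifolds with positive isotropic curvature}, J. Differential Geom.
\textbf{91} (2012), 41--80.

\bibitem{Chen} Z.~Chen, \emph{Manifolds with positive isotropic curvature of dimension
at least nine}, arXiv:2410.21078.

\bibitem{Cho} J.~H.~Cho, \emph{Pinching cones for positive isotropic curvature in
dimensions seven and eight}, arXiv:2608.26598.

\bibitem{CL} O.~Chodosh and C.~Li, \emph{Generalized soap bubbles and the topology of
manifolds with positive scalar curvature}, Ann. of Math. \textbf{199} (2024), 707--740.

\bibitem{CW1} T.-K.~A.~Chow and Y.~Wang, \emph{Minimal two-spheres and manifolds with
positive isotropic curvature}, arXiv:2609.06910.

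\bibitem{CW2} T.-K.~A.~Chow and Y.~Wang, \emph{Rigidity and flexibility under positive
isotropic curvature}, arXiv:2609.11702.

\bibitem{Donaldson} S.~K.~Donaldson, \emph{Symplectic submanifolds and almost-complex
geometry}, J. Differential Geom. \textbf{44} (1996), 666--705.

\bibitem{Epstein} C.~L.~Epstein, \emph{Envelopes of horospheres and Weingarten surfaces
in hyperbolic $3$-space}, preprint, Princeton University, 1984.

\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger, \emph{Elliptic partial differential
equations of second order}, Springer, 2001.

\bibitem{GW} R.~E.~Greene and H.~Wu, \emph{$C^\infty$ approximations of convex,
subharmonic, and plurisubharmonic functions}, Ann. Sci. \'Ecole Norm. Sup. \textbf{12}
(1979), 47--84.

\bibitem{Gromov} M.~Gromov, \emph{Positive curvature, macroscopic dimension, spectral
gaps and higher signatures}, in: Functional analysis on the eve of the 21st century,
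Vol.~II, Progr. Math. \textbf{132}, Birkh\"auser, 1996, 1--213.

\bibitem{Hamilton} R.~S.~Hamilton, \emph{Four-manifolds with positive isotropic
curvature}, Comm. Anal. Geom. \textbf{5} (1997), 1--92.

\bibitem{Hirsch} M.~W.~Hirsch, \emph{Differential topology}, Springer, 1976.

\bibitem{Huang} H.~Huang, \emph{Classification of compact manifolds with positive
isotropic curvature}, arXiv:2305.18154.

\bibitem{HW} W.~Hurewicz and H.~Wallman, \emph{Dimension theory}, Princeton University
Press, 1941.

\bibitem{LUY} M.~Lesourd, R.~Unger and S.-T.~Yau, \emph{Positive scalar curvature on
noncompact manifolds and the Liouville theorem}, arXiv:2009.12618.

\bibitem{MM} M.~J.~Micallef and J.~D.~Moore, \emph{Minimal two-spheres and the topology
of manifolds with positive curvature on totally isotropic two-planes}, Ann. of Math.
\textbf{127} (1988), 199--227.

\bibitem{Nayatani} S.~Nayatani, \emph{Patterson--Sullivan measure and conformally flat
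metrics}, Math. Z. \textbf{225} (1997), 115--131.

\bibitem{OAI} OpenAI, \emph{Positive scalar curvature and uniform codimension-two
width}, preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem{SY} R.~Schoen and S.-T.~Yau, \emph{Conformally flat manifolds, Kleinian groups
and scalar curvature}, Invent. Math. \textbf{92} (1988), 47--71.

\bibitem{Sha} J.-P.~Sha, \emph{$p$-convex Riemannian manifolds}, Invent. Math.
\textbf{83} (1986), 437--447.

\bibitem{Wu} H.~Wu, \emph{Manifolds of partially positive curvature}, Indiana Univ.
Math. J. \textbf{36} (1987), 525--548.

\end{thebibliography}
\end{document}
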